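\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}
\newtheorem{letteredcor}[lettered]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restateA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Disk}{\mathbb{D}}
\newcommand{\SVG}{SV_G}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Finiteness of twisted Brin--Thompson groups]{A short proof of the finiteness theorem for twisted Brin--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belk and Zaremsky that the twisted Brin--Thompson group $\SVG$ is of type~$\F_n$ when $G$ is oligomorphic and all stabilizers of finite sets are of type~$\F_n$. The proof needs no Stein complex, no matching complexes and no auxiliary Morse function. One further step weakens the hypotheses to those known to be necessary, which establishes for every~$n$ the characterization conjectured by Belk and Zaremsky.
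\end{abstract}

\maketitle

\section*{Introduction}

Brin's groups $sV$ \cite{brin04} are analogs of Thompson's group $V$ that act on a product of $s$ Cantor sets. Belk and Zaremsky \cite{belk22} allowed the factors to be indexed by any countable set~$S$, and to be permuted locally by a group $G$ acting faithfully on~$S$. The resulting \emph{twisted Brin--Thompson group} $\SVG$ is simple and contains~$G$. In this paper we give a short proof of their main finiteness theorem \cite[Theorem~D]{belk22}:

\begin{lettered}\label{thm:main}
Let $n\in\N\cup\{\infty\}$, and let $G$ act faithfully and oligomorphically on a countable set~$S$. If $G$ and the groups $\Stab_G(T)$, for $T\subseteq S$ finite, are all of type~$\F_n$, then so is~$\SVG$.
\end{lettered}

Here \emph{oligomorphic} means that for each $k$ the $k$-element subsets of $S$ fall into finitely many orbits, and $\Stab_G(T)$ is the setwise stabilizer. \emph{Type~$\F_n$} means having a classifying space with finite $n$-skeleton, and \emph{type~$\F_\infty$} means type~$\F_n$ for every finite~$n$.

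Following Brown \cite{brown87}, one proves such results by letting the group act on a contractible poset and showing that descending links are highly connected. Kochloukova, Mart\'inez-P\'erez and Nucinkis did this for $2V$ and $3V$ \cite{kochloukova13}. To reach all the $sV$, Fluch, Marschler, Witzel and Zaremsky \cite{fluch13} passed to a smaller complex, the Stein complex, and \cite{belk22} extends their method. One first proves that the Stein complex is contractible. Inside each descending link one then finds a ``very elementary'' subcomplex, whose connectivity comes from an induction and a theorem on matching complexes \cite{bjoerner94}. Finally one recovers the whole link using a second, lexicographic, Morse function, whose own descending links are analyzed case by case.

We stay in the full poset and replace these steps with two observations.
\begin{enumerate}
\item Every open interval is contractible or a homotopy sphere, and the spheres that come from long intervals have large dimension (Proposition~\ref{prop:interval} and Corollary~\ref{cor:long}).\smallskip
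\item Fix many disjoint merges of a vertex~$v$. The elements below $v$ that are compatible with at least one of them form a contractible set. Every other element is far below~$v$, so by~(1) adding it creates no homotopy in low dimensions (Proposition~\ref{prop:link}).
\end{enumerate}
The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:links}. It quotes only the four standard facts listed at the start of Section~\ref{sec:complex}, and the stability of type~$\F_n$ under finite products and under passage to finite index subgroups and overgroups.

Since (1) determines the intervals exactly, it also gives a stronger result, which we prove in Section~\ref{sec:sharp}:

\begin{lettered}\label{thm:sharp}
Let $n\in\N$, and let $G$ act faithfully on a set~$S$. Suppose that
\begin{enumerate}
\item[(a)] the $n$-element subsets of $S$ fall into finitely many orbits, and
\item[(b)] $\Stab_G(T)$ is of type~$\F_{n-|T|}$ whenever $T\subseteq S$ and $0\le |T|<n$.
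\end{enumerate}
Then $\SVG$ is of type~$\F_n$.
\end{lettered}

This was known for $n=1$ \cite[Theorem~A]{belk22} and for $n=2$ \cite{zaremsky24}. Fournier-Facio, Wu and Zaremsky \cite{fournier26} record it as open for $n\ge3$. Conversely, if $\SVG$ is of type~$\F_n$ then (a) and (b) hold, by \cite[Remark~2.8]{zaremsky24} or \cite[Corollary~4.18]{fournier26}. This settles \cite[Conjecture~H]{belk22}:

\begin{letteredcor}
The group $\SVG$ is of type~$\F_n$ exactly when \textup{(a)} and \textup{(b)} hold.\qed
\end{letteredcor}

\subsection*{Sources of the argument}
The poset is the one used in \cite{belk22}, described by local pieces in the manner of Farley and Hughes \cite{farley20}. Lemmas~\ref{lem:directed} and~\ref{lem:refine} and Section~\ref{sec:action} reprove facts from \cite[Sections~5 and~6]{belk22}. The proof of Proposition~\ref{prop:interval} is the classical crosscut argument (see \cite[Section~10]{bjoerner95}). Belk and Zaremsky apply it to certain elementary intervals in one case of their analysis \cite[Lemma~7.6]{belk22}, and they contract the non-elementary intervals separately. The idea of discarding long intervals also underlies the truncated Stein complexes of \cite[Section~4]{zaremsky24}. Our fixed family of merges plays the role of a ``ground'' in the connectivity criterion of Belk and Forrest for flag complexes \cite[Theorem~4.9]{belk19}. Section~\ref{sec:sharp} adapts the usual rebuilding of a Borel construction \cite[Section~6.1]{geoghegan08}. What we believe to be new is the way these ideas are combined in Proposition~\ref{prop:link}, and the use of whole intervals as cells to prove Theorem~\ref{thm:sharp}.

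\section{The groups}\label{sec:groups}

In this section we recall the construction of $\SVG$. Throughout, $G$ is a group of permutations of a set~$S$. We assume $S\neq\emptyset$, since otherwise $\SVG$ is trivial. Countability will play no role.

\subsection*{Bricks and twists}
Let $\C=\{0,1\}^\omega$, and call $\C^S$ the \emph{cube}. An \emph{address} is a function $\psi$ from $S$ to the finite binary words such that $\psi(s)$ is empty for all but finitely many~$s$. For an address $\psi$ and for $\gamma\in G$, define maps $h_\psi,\tau_\gamma\colon\C^S\to\C^S$ by
\[
h_\psi(\kappa)(s)=\psi(s)\kappa(s),\qquad \tau_\gamma(\kappa)(s)=\kappa(\gamma^{-1}s).
\]
Writing $\varphi\psi$ for coordinatewise concatenation, we have
\begin{equation}\label{eq:relations}
h_\varphi h_\psi=h_{\varphi\psi},\qquad \tau_\gamma\tau_\delta=\tau_{\gamma\delta},\qquad \tau_\gamma h_\psi=h_{\psi\circ\gamma^{-1}}\tau_\gamma.
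\end{equation}
The image $B(\psi)$ of $h_\psi$ is a \emph{brick}. A brick determines its address, and a non-empty intersection of two bricks is a brick. To \emph{halve} $B(\psi)$ in direction $s$ is to cut it into the two bricks obtained by appending $0$ or $1$ to~$\psi(s)$. We write $h_{s,0}$ and $h_{s,1}$ for the maps $h_\psi$ onto the two halves of the cube in direction~$s$.

A \emph{twist homeomorphism} is a map $h_\psi\tau_\gamma h_\varphi^{-1}\colon B(\varphi)\to B(\psi)$. By \eqref{eq:relations}, its restriction to a smaller brick is again a twist homeomorphism.

\subsection*{Charts and the group $\SVG$}
A \emph{piecewise twist} is an injective map into $\C^S$ whose domain is a finite disjoint union of bricks, on each of which it is a twist homeomorphism. Piecewise twists are closed under inverses and composition, and under finite unions of maps with disjoint domains and disjoint images. A \emph{chart} is a piecewise twist whose domain is the whole cube. The group $\SVG$ consists of the surjective charts.

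\section{The complex}\label{sec:complex}

In this section we define a poset on which $\SVG$ acts, and find the homotopy types of its intervals.

\subsection*{Standard tools}
We identify a poset with the simplicial complex of its finite chains, and use the usual notation for open, closed and half-open intervals. A poset with a least element is a cone, and a non-empty directed poset is contractible. By convention $\Sph^{-1}=\emptyset$, and $(-1)$-connected means non-empty. We use the following facts.

\begin{enumerate}
\item[(T1)] Order-preserving maps $\alpha,\beta$ between two posets are homotopic if $\alpha(x)\le\beta(x)$ for all~$x$ \cite[Section~1.3]{quillen78}.\smallskip
\item[(T2)] If a simplicial complex is a finite union of subcomplexes, and every non-empty intersection of one or more of them is contractible, then it is homotopy equivalent to the nerve of this cover \cite[Theorem~10.6]{bjoerner95}. This applies to covers of a poset by upward closed subsets, since such a subset contains a chain as soon as it contains the least element of the chain.\smallskip
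\item[(T3)] If $Y$ is obtained from $Z$ by coning off $(j-1)$-connected subcomplexes, then up to homotopy only cells of dimension greater than $j$ are added. Hence $\pi_i(Z)\to\pi_i(Y)$ is bijective for $i<j$ and surjective for $i=j$ \cite[Section~4.1]{hatcher02}.\smallskip
\item[(T4)] Let a group act on an $(n-1)$-connected CW complex with finitely many orbits of cells. If each cell stabilizer fixes its cell pointwise and is of type~$\F_n$, then the group is of type~$\F_n$ (\cite{brown87}; see \cite[Theorem~7.3.1]{geoghegan08}).
\end{enumerate}

\subsection*{The poset of tilings}
A \emph{tile} is a class $[f]=\{f\tau_\gamma\mid\gamma\in G\}$, where $f$ is a chart. Its \emph{region} is $f(\C^S)$. A \emph{tiling} is a finite set $u$ of tiles whose regions partition the cube, and its \emph{rank} $|u|$ is the number of tiles.

To \emph{split} a tile $[f]$ is to replace it with $[fh_{s,0}]$ and $[fh_{s,1}]$ for some $s\in S$. The available splits do not depend on the representative~$f$, because $[f\tau_\gamma h_{s,\epsilon}]=[fh_{\gamma s,\epsilon}]$. Any two tiles $[f_0],[f_1]$ with disjoint regions can be \emph{merged}: for any $s\in S$, the equations $fh_{s,0}=f_0$ and $fh_{s,1}=f_1$ define a chart~$f$, and $[f]$ splits into $[f_0]$ and~$[f_1]$.

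Let $P$ be the set of tilings, and write $u\le v$ if $v$ is obtained from $u$ by a finite sequence of splits. Each split raises the rank by one, so this is a partial order. Let $P_{\le m}$ be the subposet of tilings of rank at most~$m$.

\begin{lemma}\label{lem:directed}
The poset $P$ is directed, and hence contractible.
\end{lemma}

\begin{proof}
For $N\in\N$ and finite $T\subseteq S$, let $\Psi(T,N)$ be the set of addresses whose words have length $N$ on $T$ and are empty elsewhere. Repeated splitting turns a tile $[f]$ into the tiles $[fh_\varphi]$ with $\varphi\in\Psi(T,N)$. If $T$ and $N$ are large then $f$ is a twist homeomorphism on each $B(\varphi)$, so each $[fh_\varphi]$ has the form~$[h_\psi]$. Thus every tiling lies below one made of tiles~$[h_\psi]$. That tiling in turn lies below $\{[h_\varphi]\mid\varphi\in\Psi(T',N')\}$ for all sufficiently large $T'$ and~$N'$.
\end{proof}

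\subsection*{Grids}
Fix a tiling $u=\{[f_1],\dots,[f_k]\}$ and the representatives~$f_i$. A partition of $k$ disjoint cubes into bricks determines a tiling, in which the brick $B(\psi)$ of the $i$th cube gives the tile $[f_ih_\psi]$. Different partitions give different tilings, and splitting a tile corresponds to halving its brick. We may therefore regard every tiling above $u$ as such a partition.

\begin{lemma}\label{lem:refine}
Let $v,w\ge u$. Then $v\le w$ if and only if the partition $w$ refines the partition~$v$.
\end{lemma}

\begin{proof}
Splitting clearly refines. Conversely, suppose $w$ refines~$v$, and let $u=w_0<\dots<w_\ell=w$ be a sequence of single splits. Let $v_j$ consist of the non-empty intersections of a brick of $v$ with a brick of~$w_j$, so that $v_0=v$ and $v_\ell=w$. When a brick is halved, any brick inside it either lies in one half or is itself halved. Hence $v_j\le v_{j+1}$ for each~$j$.
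\end{proof}

Let $S_k=\{1,\dots,k\}\times S$. For a finite set $A\subseteq S_k$, put $A_i=\{s\mid (i,s)\in A\}$. The \emph{grid} $u_A\ge u$ is obtained by cutting the $i$th cube all the way across, once in each direction of~$A_i$. That is, its tiles are the $[f_ih_\psi]$ for which $\psi(s)$ has length one for $s\in A_i$ and is empty otherwise. Thus $u_\emptyset=u$, and the single splits of $u$ are the grids~$u_{\{a\}}$ with $a\in S_k$.

For $w\ge u$, let $A(w)$ be the finite set of pairs $(i,s)$ such that every brick $B(\psi)$ of $w$ in the $i$th cube has $\psi(s)$ non-empty. The definitions and Lemma~\ref{lem:refine} give
\begin{equation}\label{eq:grid}
A(u_J)=J\qquad\text{and}\qquad u_J\le w\iff J\subseteq A(w)
\end{equation}
for every finite $J\subseteq S_k$.

\subsection*{Intervals}

\begin{proposition}\label{prop:interval}
Let $u<v$. If $v$ is a grid $u_A$, then $(u,v)\simeq\Sph^{|A|-2}$. Otherwise $(u,v)$ is contractible.
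\end{proposition}

\begin{proof}
Put $A=A(v)$. Every element of $(u,v]$ lies above a single split $u_{\{a\}}$, and then $a\in A$ by~\eqref{eq:grid}. So $A\ne\emptyset$, and $(u,v)$ is covered by the upward closed sets $[u_{\{a\}},v)$ with $a\in A$. For non-empty $J\subseteq A$, \eqref{eq:grid} shows that $u_J\le v$ and that
\[
\bigcap_{a\in J}\,[u_{\{a\}},v)=[u_J,v).
\]
This is a cone unless $u_J=v$, in which case it is empty and $J=A(u_J)=A$. The nerve is therefore the full simplex on $A$ if $v$ is not a grid, and the boundary of that simplex if it is. Now apply~(T2).
\end{proof}

\begin{corollary}\label{cor:long}
Let $n\ge1$ and $u<v$. If more than $2^n$ tiles of $v$ do not belong to~$u$, then $(u,v)$ is $(n-2)$-connected.
\end{corollary}

\begin{proof}
We may assume $v=u_A$. A sum of integers that are all at least $2$ is at most their product, so
\[
2^n<|v\setminus u|=\sum_{A_i\ne\emptyset}2^{|A_i|}\le 2^{|A|}.
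\]
Hence the sphere $\Sph^{|A|-2}$ has dimension at least $n-1$.
\end{proof}

\section{The action on the complex}\label{sec:action}

In this section we check the conditions on orbits and stabilizers in~(T4).

The rule $g[f]=[gf]$ defines an action of $\SVG$ on $P$ that preserves order and rank. In particular, an element that stabilizes a chain fixes it pointwise. The action is transitive on tilings of each rank~$k$, since the union of the maps $f_i'f_i^{-1}$ carries $\{[f_1],\dots,[f_k]\}$ to $\{[f_1'],\dots,[f_k']\}$.

An element $g$ fixes $u=\{[f_1],\dots,[f_k]\}$ if and only if $gf_i=f_{\sigma(i)}\tau_{\gamma_i}$ for all~$i$, for some permutation $\sigma\in\Sigma_k$ and some $\gamma_1,\dots,\gamma_k\in G$. These data are determined by $g$ and can be prescribed freely, so the stabilizer of $u$ is $W_k=G^k\rtimes\Sigma_k$. It acts on $S_k$ by $g(i,s)=(\sigma(i),\gamma_is)$, and \eqref{eq:relations} gives
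\begin{equation}\label{eq:action}
g[f_ih_\psi]=[f_{\sigma(i)}h_{\psi\circ\gamma_i^{-1}}].
\end{equation}

\begin{lemma}\label{lem:wreath}
For finite $A\subseteq S_k$, the group $\prod_{i=1}^k\Stab_G(A_i)$ has finite index in $\Stab_{W_k}(A)$. If $G$ has finitely many orbits of subsets of $S$ of size at most~$d$, then $W_k$ has finitely many orbits of subsets of $S_k$ of size at most~$d$.
\end{lemma}

\begin{proof}
The finite index subgroup $G^k$ acts on the tuples $(A_1,\dots,A_k)$ coordinatewise.
\end{proof}

\begin{proposition}\label{prop:action}
Under the hypotheses of Theorem~\ref{thm:main}, each $P_{\le m}$ has finitely many $\SVG$-orbits of simplices, and their stabilizers are of type~$\F_n$.
\end{proposition}

\begin{proof}
By transitivity it is enough to fix $u$ of rank $k\le m$ and consider the action of $W_k$ on chains $u=v_0<\dots<v_p$ in~$P_{\le m}$. Assign to such a chain the set $A$ of pairs $(i,s)$ such that $\psi(s)$ is non-empty for \emph{some} tile $[f_ih_\psi]$ of~$v_p$. This set records the cubes and directions of the splits leading from $u$ to~$v_p$, and there are fewer than $m$ such splits. So $|A|<m$, and only finitely many chains are assigned any given~$A$. The assignment is $W_k$-equivariant by~\eqref{eq:action}, so the stabilizer of a chain has finite index in $\Stab_{W_k}(A)$. Both claims now follow from Lemma~\ref{lem:wreath}.
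\end{proof}

\section{Descending links}\label{sec:links}

The \emph{descending link} of a tiling $v$ is the poset $L(v)=\{u\in P\mid u<v\}$. In this section we bound its connectivity, with no hypothesis on~$G$, and deduce Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:link}
Let $n\ge1$. If $|v|\ge 2^{n+1}+2$, then $L(v)$ is $(n-1)$-connected.
\end{proposition}

\begin{proof}
Put $r=2^n+1$. Choose distinct tiles $a_1,b_1,\dots,a_r,b_r$ of~$v$, and for each $i$ choose a tile $c_i$ that splits into $a_i$ and~$b_i$. Define
\[
U_i=\{u\in L(v)\mid c_i\in u\ \text{ or }\ \{a_i,b_i\}\subseteq u\},\qquad U=U_1\cup\dots\cup U_r.
\]
For $u\in U_i\cup\{v\}$, let $\mu_i(u)\le u$ be the tiling that has the tile $c_i$ and agrees with $u$ outside the region of~$c_i$.

We first show that $U$ is contractible. Suppose $u\in U_i$ and $u\le u'\le v$, and take a sequence of splits from $u$ through $u'$ to~$v$. The only tiles of $v$ in the region of $c_i$ are $a_i$ and~$b_i$. So at most one of the splits takes place in that region, and if one does then it replaces $c_i$ with $a_i$ and~$b_i$. It follows that $u'\in U_i\cup\{v\}$, and omitting that split shows that $\mu_i(u)\le\mu_i(u')$. Thus $U_i$ is upward closed in $L(v)$ and $\mu_i$ preserves order.

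Now let $U_J=\bigcap_{j\in J}U_j$ for a non-empty set $J$ of indices, and pick $i\in J$. The regions of the $c_j$ are disjoint, so $\mu_i$ maps $U_J\cup\{v\}$ into~$U_J$. For all $u\in U_J$ we have
\[
u\ \ge\ \mu_i(u)\ \le\ \mu_i(v),
\]
so $U_J$ is contractible by~(T1). Hence $U$ is contractible by~(T2).

Next we add the elements of $L(v)\setminus U$ to $U$, one rank at a time, from the highest rank down. When $u$ is added, all of $(u,v)$ is already present. Nothing below $u$ is present, because $U$ is upward closed and $u\notin U$. Distinct tilings of equal rank are incomparable, so the effect of adding $u$ is to cone off $(u,v)$. Since $u\notin U$, it lacks a tile from each of the $r>2^n$ pairs $\{a_i,b_i\}$, and so $(u,v)$ is $(n-2)$-connected by Corollary~\ref{cor:long}. By (T3), the map $\pi_j(U)\to\pi_j(L(v))$ is surjective for $j\le n-1$, as required.
\end{proof}

\begin{corollary}\label{cor:sublevel}
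If $n\ge1$ and $m=2^{n+1}+1$, then $P_{\le m}$ is $(n-1)$-connected.
\end{corollary}

\begin{proof}
We obtain $P_{\le k}$ from $P_{\le k-1}$ by coning off $L(v)$ for each $v$ of rank~$k$. By Proposition~\ref{prop:link} and (T3), the map $\pi_j(P_{\le m})\to\pi_j(P)$ is bijective for $j\le n-1$. The poset $P$ is contractible by Lemma~\ref{lem:directed}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

\begin{restateA}
Let $n\in\N\cup\{\infty\}$, and let $G$ act faithfully and oligomorphically on a countable set~$S$. If $G$ and the groups $\Stab_G(T)$, for $T\subseteq S$ finite, are all of type~$\F_n$, then so is~$\SVG$.
\end{restateA}

\begin{proof}
It suffices to treat finite $n\ge1$. Let $m=2^{n+1}+1$. By Proposition~\ref{prop:action} and Corollary~\ref{cor:sublevel}, the action of $\SVG$ on $P_{\le m}$ satisfies the hypotheses of~(T4).
\end{proof}

\section{Sharp hypotheses}\label{sec:sharp}

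In this section we prove Theorem~\ref{thm:sharp}. A single edge of $P_{\le m}$ can involve many more than $n$ directions, so (a) and (b) do not control the orbits or stabilizers of simplices. We will instead attach whole intervals at once. The interval $[u,u_A]$ then behaves like one cell of dimension~$|A|$, and all other intervals contribute nothing.

\subsection*{Borel constructions}
We need one more standard fact. It combines cellular approximation with the gluing theorem for homotopy equivalences \cite[Section~4.1]{geoghegan08}.

\begin{enumerate}
\item[(T5)] Let $Y=Z\cup_K M$, where $(M,K)$ is a CW pair attached to a CW complex $Z$ along a map $K\to Z$. Let $(M',K')$ be a CW pair homotopy equivalent to $(M,K)$. Then any homotopy equivalence $Z'\to Z$ of CW complexes extends to a homotopy equivalence $Z'\cup_{K'}M'\to Y$, for a suitable cellular map $K'\to Z'$.
\end{enumerate}

The pairs here may be disconnected, so (T5) applies to any number of simultaneous attachments. We call the cells of $M'$ outside $K'$ the \emph{relative cells}.

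For a group $H$ acting on a complex~$D$, write $D_{hH}=(E\times D)/H$, where $E$ is a contractible free $H$-CW complex. Any two choices of $E$ are $H$-homotopy equivalent. So for an invariant subcomplex $\partial D$, the homotopy type of the pair $(D_{hH},(\partial D)_{hH})$ does not depend on~$E$.

\begin{lemma}\label{lem:borel}
Let $H$ act simplicially on a finite contractible complex~$D$, preserving a subcomplex~$\partial D$, and let $K$ be a CW classifying space for~$H$.
\begin{enumerate}
\item If $\partial D$ is contractible, then $(D_{hH},(\partial D)_{hH})$ is homotopy equivalent to a CW pair with no relative cells.
\item If $\partial D\simeq\Sph^{d-1}$ with $d\ge0$, then it is homotopy equivalent to a CW pair whose relative cells consist of one $(j+d)$-cell for each $j$-cell of~$K$, for all $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the inclusion $(\partial D)_{hH}\to D_{hH}$ is a map of classifying spaces inducing the identity on~$H$, so it is a homotopy equivalence.

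In case (2), a homotopy equivalence $\Sph^{d-1}\to\partial D$ extends over the disk, and this gives $(D,\partial D)\simeq(\Disk^d,\Sph^{d-1})$. Take $E$ to be the universal cover of~$K$, and filter $D_{hH}$ by
\[
Z_j=(\partial D)_{hH}\cup (E^{(j)}\times D)/H\qquad(j\ge-1).
\]
Then $Z_j$ is obtained from $Z_{j-1}$ by attaching, for each $j$-cell of~$K$, a copy of the pair
\[
\bigl(\Disk^j\times D,\ (\Sph^{j-1}\times D)\cup(\Disk^j\times\partial D)\bigr)\simeq(\Disk^{j+d},\Sph^{j+d-1}).
\]
Starting from the identity of $Z_{-1}=(\partial D)_{hH}$, (T5) gives homotopy equivalences $Z_j'\to Z_j$, each extending the last, where $Z'_j$ is $Z'_{j-1}$ with the stated $(j+d)$-cells attached. Their union is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sharp}}
Write $\Gamma=\SVG$, and let $X=P_{\le m}$ with $m=2^{n+1}+1$. By Corollary~\ref{cor:sublevel}, $X$ is $(n-1)$-connected. Fix a contractible free $\Gamma$-CW complex~$E$, and use it for all subgroups of~$\Gamma$.

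For $u\le v$ in~$X$, let $D(u,v)$ be the finite cone $[u,v]$. Let $\partial D(u,v)$ be the subcomplex of chains that omit $u$ or omit~$v$. This is empty if $u=v$, and is the suspension of $(u,v)$ if $u<v$. By Proposition~\ref{prop:interval}, it is homotopy equivalent to $\Sph^{|A|-1}$ if $v$ is a grid~$u_A$ (allowing $A=\emptyset$), and is contractible otherwise.

Let $Y_\ell\subseteq X$ consist of the chains $v_0<\dots<v_p$ with $|v_p|-|v_0|\le\ell$, so that $Y_{-1}=\emptyset$ and $Y_{m-1}=X$. We obtain $Y_\ell$ from $Y_{\ell-1}$ by attaching $D(u,v)$ along $\partial D(u,v)$ for each pair $u\le v$ in $X$ with $|v|-|u|=\ell$. Hence we obtain $(Y_\ell)_{h\Gamma}$ from $(Y_{\ell-1})_{h\Gamma}$ by attaching
\[
\bigl(D(u,v)_{hH},\ (\partial D(u,v))_{hH}\bigr),\qquad H=\Stab_\Gamma(u)\cap\Stab_\Gamma(v),
\]
once for each $\Gamma$-orbit of such pairs. Applying (T5) and Lemma~\ref{lem:borel} for $\ell=0,\dots,m-1$ produces a CW complex $Y'\simeq X_{h\Gamma}$. We count its cells of dimension at most~$n$.

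A pair in which $v$ is not a grid over $u$ contributes no cells. A pair $u\le u_A$ with $|A|>n$ contributes only cells of dimension greater than~$n$. There remain the pairs $u\le u_A$ with $|A|\le n$, and we may take $u$ to be one fixed tiling of each rank $k\le m$. By \eqref{eq:action} we have $gu_A=u_{gA}$ for $g\in W_k$, so $H=\Stab_{W_k}(A)$.

By (a), $G$ has finitely many orbits of subsets of size at most~$n$. Indeed, either $S$ is finite, or each such subset lies in one of size~$n$. So the remaining pairs form finitely many orbits, by Lemma~\ref{lem:wreath}. Since $|A_i|\le|A|$ and every group is of type~$\F_0$, (b) shows that each $\Stab_G(A_i)$ is of type~$\F_{n-|A|}$. By Lemma~\ref{lem:wreath} again, so is~$H$. If we choose its classifying space to have finite $(n-|A|)$-skeleton, then this orbit contributes finitely many cells of dimension at most~$n$.

Thus $Y'$ has finite $n$-skeleton. Pulling back the covering $E\times X\to X_{h\Gamma}$ to $Y'$ gives a free $\Gamma$-CW complex homotopy equivalent to~$X$. Its $n$-skeleton is $(n-1)$-connected and has finitely many orbits of cells, so $\Gamma$ is of type~$\F_n$ by~(T4).\qed

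\end{document}
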